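\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Conj}[Theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{Exam}[Theo]{Example}
\newtheorem{Remark}[Theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\rep}{{\rm rep}}
\newcommand{\rrep}{\overline{\rm rep}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\irr}{{\rm irr}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathit{\Gamma}}

\begin{document}

\title[All representations of an infinite quiver]{On the Auslander-Reiten quiver of the category of all representations of an infinite quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

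\begin{abstract}
Let $Q$ be a connected strongly locally finite quiver and let $k$ be any field. Paquette proved that the Auslander-Reiten components of his category $\rrep(Q)$ are Auslander-Reiten components of the category $\rep(Q)$ of locally finite dimensional representations. We prove that they remain components in the category $\Rep(Q)$ of all representations. More generally, we settle this question for every component of $\rep(Q)$. Those which grow in $\Rep(Q)$ are exactly those consisting of one injective representation attached to a right-infinite path of one of two explicit kinds. We also show that Paquette's conjecture on the linear shape of the remaining components does not extend to $\Rep(Q)$: for a suitable $Q$, a single component contains every countable quiver without multiple arrows as a full subquiver.
\end{abstract}

\maketitle

\section*{Introduction}

The Auslander-Reiten theory of a strongly locally finite quiver $Q$ has been developed in larger and larger categories. Bautista, Liu and Paquette \cite{BLP} treated the finitely presented representations. Paquette \cite{P1} then introduced a category $\rrep(Q)$ containing the finitely presented and the finitely co-presented representations, and described its Auslander-Reiten components. His main theorem \cite[Theorem 6.6]{P1} says that these are also components for the category $\rep(Q)$ of locally finite dimensional representations. He conjectured that the other components of $\rep(Q)$ are linear, and proved this over algebraically closed fields in \cite[Theorem 5.11]{P2}.

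There remains the category $\Rep(Q)$ of all representations. By a theorem of \v{S}aroch \cite{Sa}, it has no further almost split sequences. This does not control the irreducible morphisms which do not come from almost split morphisms. Moreover, the duality used in \cite{P1,P2} to pass from monomorphisms to epimorphisms is no longer available, and the two cases turn out to behave differently.

Our aim is to decide which Auslander-Reiten components of $\rep(Q)$ are components of $\Rep(Q)$, over any field and with no restriction on the size of the representations. Call a right-infinite path $p: x_0\to x_1\to\cdots$ \emph{exceptional} if, for each vertex $x$, the number of paths from $x$ to $x_n$ is bounded as $n$ varies, and one of the following holds.
\begin{enumerate}[(a)]
\item Infinitely many arrows go from $p$ to some right-infinite path disjoint from $p$.
\item Infinitely many arrows outside $p$ are incident with $p$, and no left-infinite path ends on $p$.
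\end{enumerate}
Such a path determines an indecomposable injective representation $I_p\in\rep(Q)$. Our main result, Theorem \ref{main}, is that \emph{a component of $\rep(Q)$ is a component of $\Rep(Q)$ if and only if it is not of the form $\{I_p\}$ with $p$ exceptional}. None of these $I_p$ lies in $\rrep(Q)$. Hence the main theorem of \cite{P1} holds with $\Rep(Q)$ in place of $\rep(Q)$.

\smallskip

Section 1 contains the background. In Section 2, we show that the Auslander-Reiten quiver of $\rep(Q)$ is a full successor-closed subquiver of that of $\Rep(Q)$, and that an arrow entering it from outside is given by a pure epimorphism. In Section 3, we restrict the co-domain of such an epimorphism, using a variant of the tree modules of \cite{Sa}. In Section 4, we identify the co-domain as some $I_p$ and determine which paths $p$ occur. The main theorem is proved in Section 5. There we also show that every countable quiver without multiple arrows occurs inside the Auslander-Reiten quiver of some $\Rep(Q)$.

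\section{Representations and pure exact sequences}

Throughout, $k$ is a field and $Q$ is a connected quiver which is \emph{strongly locally finite}: each vertex is incident with finitely many arrows, and the set $Q(x,y)$ of paths from $x$ to $y$ is finite for all vertices $x,y$. Thus $Q$ is countable and has no oriented cycle. We write $\Rep(Q)$ for the category of all representations of $Q$ over $k$. Its full subcategories of locally finite dimensional, finitely presented and finitely co-presented objects are $\rep(Q)$, $\rep^+(Q)$ and $\rep^-(Q)$. The last two are extension-closed abelian subcategories of $\rep(Q)$ containing the finite dimensional representations \cite{BLP}. The category $\rrep(Q)$ of \cite{P1} consists of the middle terms $M$ of the exact sequences $0\to L\to M\to L'\to 0$, with $L\in\rep^+(Q)$ and $L'\in\rep^-(Q)$, for which only finitely many arrows act as zero on $L\oplus L'$ but not on $M$.

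Let $D$ denote the $k$-dual, applied pointwise to representations. The simple, projective and injective representations at a vertex $x$ are $S_x$, $P_x$ and $I_x$. We have $\Hom(P_x,X)\cong X(x)$ and $\Hom(X,I_x)\cong DX(x)$. Also, $I_x$ is the injective envelope of $S_x$, and $I_x/S_x\cong\bigoplus_{y\to x}I_y$. The category $\Rep(Q)$ is hereditary \cite{GR}, so quotients of injectives are injective and sub-representations of projectives are projective. We write $\Ext$ for $\Ext^1$, and $h_*\eta$ and $g^*\eta$ for a pushout and a pullback of an extension $\eta$. We say that $h$ \emph{extends along} $u$ if $h=h'u$ for some $h'$.

The standard projective resolution of $Y$ gives a natural exact sequence
\begin{equation}\label{std}
\begin{split}
0\to\Hom(Y,X)&\to\prod_{x}\Hom_k(Y(x),X(x))\\
&\to\prod_{\alpha:x\to y}\Hom_k(Y(x),X(y))\to\Ext(Y,X)\to0.
\end{split}
\end{equation}
In particular, $\Hom(S_x,X)$ and $\Ext(S_x,X)$ are the kernel and the cokernel of
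$$\varphi^X_x=(X(\alpha))_\alpha: X(x)\longrightarrow\textstyle\bigoplus_{\alpha:x\to y}X(y).$$
We call $X$ \emph{saturated} if every $\varphi_x^X$ is bijective. Saturated representations have zero socle, and are closed under kernels, cokernels and direct summands. We call $Y$ \emph{torsion} if it is the union of a chain $Y_1\subseteq Y_2\subseteq\cdots$ of finite dimensional sub-representations. Each $I_x$ is torsion. There is no non-zero morphism from a torsion representation to one with zero socle.

\begin{Lemma}\label{ML}
Let $Y=\bigcup Y_j$ be torsion, as above. Then $\Ext(Y,X)=0$ in each of the following cases.
\begin{enumerate}[$(1)$]
\item $\Ext(S_x,X)=0$ for all $x$.
\item $\Ext(Y_j,X)=0$ and $\Hom(Y_j,X)$ is finite dimensional for all $j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In both cases all $\Ext(Y_j,X)$ vanish, so $\Ext(Y,X)\cong\varprojlim^1\Hom(Y_j,X)$. The inverse system has surjective maps in case (1) and finite dimensional terms in case (2). Hence it satisfies the Mittag-Leffler condition.
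\end{proof}

An exact sequence $\eta: 0\to K\xrightarrow{i}M\to N\to0$ is \emph{pure} if every morphism from an object of $\rep^+(Q)$ to $N$ lifts to $M$. Pullbacks of pure sequences are pure. We use the following standard facts; see \cite{Pr}.
\begin{enumerate}[(P1)]
\item $\eta$ is pure if and only if every morphism from $K$ to an object of $\rep^-(Q)$ extends along $i$.
\item If $\eta$ is pure, then the canonical map $K\to DDK$ extends along $i$. In particular, a pure sequence with $K\in\rep(Q)$ splits.
\item The sequence $0\to K\to DDK\to DDK/K\to0$ is pure.
\end{enumerate}

A morphism $f$ is \emph{irreducible} in a category if it is not a section or a retraction, and $f=vu$ forces $u$ to be a section or $v$ to be a retraction. In an abelian category, such an $f$ is a monomorphism or an epimorphism. Let $\mathcal C$ be one of $\rrep(Q)$, $\rep(Q)$, $\Rep(Q)$. The vertices of the \emph{Auslander-Reiten quiver} $\Ga_{\mathcal C}$ are the isomorphism classes of objects with local endomorphism algebra. They include all indecomposable objects if $\mathcal C\subseteq\rep(Q)$, by \cite{GR}, and may form a proper class if $\mathcal C=\Rep(Q)$. A morphism $M\to N$ between vertices is irreducible exactly when it represents a non-zero element of $\irr(M,N)={\rm rad}(M,N)/{\rm rad}^2(M,N)$; see the proof of \cite[Lemma 5.1]{P1}. There is an arrow $M\to N$ when $\irr(M,N)\neq0$. Its valuation records the dimensions of $\irr(M,N)$ over the residue division algebras $k_M$ and $k_N$ of $\End(M)$ and $\End(N)$. The translation is given by the almost split sequences.

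\section{Irreducible morphisms with a term in $\rep(Q)$}

We begin with morphisms whose domain is locally finite dimensional.

\begin{Lemma}\label{reduce}
Let $M\in\rep(Q)$ and let $u:M\to Z$ be a morphism in $\Rep(Q)$ which is not a section. Then $u=u''u'$, where $u':M\to Z'$ is not a section and $Z'\in\rep(Q)$.
\end{Lemma}

\begin{proof}
If $u$ is not injective, take for $Z'$ its image. Otherwise, the sequence $0\to M\to Z\to{\rm Coker}\,u\to0$ is not pure, by (P2). It therefore has a non-split pullback $0\to M\to Z'\to Y\to0$ with $Y\in\rep^+(Q)$.
\end{proof}

\begin{Prop}\label{succ}
Let $f:M\to N$ be a morphism with $M\in\rep(Q)$. Then $f$ is irreducible in $\Rep(Q)$ if and only if $N\in\rep(Q)$ and $f$ is irreducible in $\rep(Q)$.
\end{Prop}

\begin{proof}
If $f$ is irreducible in $\Rep(Q)$, write $f=u''u'$ as in Lemma \ref{reduce}. Then $u''$ is a retraction, so $N\in\rep(Q)$, and $f$ is irreducible in this full subcategory. Conversely, let $f$ be irreducible in $\rep(Q)$, and let $f=vu$ in $\Rep(Q)$ with $u$ not a section. Write $u=u''u'$ as in the lemma. Then $vu''$ is a retraction, and hence so is $v$.
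\end{proof}

The next statement is essentially known. We record it for use in Section 5.

\begin{Cor}\label{ass}
The categories $\rep(Q)$ and $\Rep(Q)$ have the same almost split sequences.
\end{Cor}

\begin{proof}
Let $\eta:0\to K\xrightarrow{i}M\to N\to0$ be almost split in $\rep(Q)$. By Lemma \ref{reduce}, $i$ is left almost split in $\Rep(Q)$. As $\End(N)$ is local, $\eta$ is almost split in $\Rep(Q)$; see \cite[II.4.4]{Aus}.

Now let $\eta$ be almost split in $\Rep(Q)$. The co-domain of a right almost split map of modules is finitely presented \cite[Theorem 4.4]{Sa}, so $N\in\rep^+(Q)$ and $\eta$ is not pure. By (P1), some morphism from $K$ to an object of $\rep^-(Q)$ does not extend along $i$. It is then a section, so $\eta$ lies in $\rep(Q)$ and is almost split there.
\end{proof}

We turn to irreducible morphisms $f:M\to N$ with $N\in\rep(Q)$. If $f$ is a monomorphism, then $M\in\rep(Q)$. So for the rest of this section we fix an exact sequence
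\begin{equation}\label{eta}
\eta:\quad 0\longrightarrow K\xrightarrow{\ i\ }M\xrightarrow{\ f\ }N\longrightarrow0
\end{equation}
with $N\in\rep(Q)$ and $f$ irreducible in $\Rep(Q)$. The following criterion is due to Auslander and Reiten \cite[Proposition 2.7]{AR}.

\begin{Lemma}\label{waist}
For any $h:K\to X$, either $h$ extends along $i$ or $i$ extends along $h$.
\end{Lemma}

\begin{proof}
The pushout $h_*\eta:0\to X\to Z\xrightarrow{v}N\to0$ gives a factorization $f=vu$. If $v$ is a retraction, then $h$ extends along $i$. If $ru=1_M$, then $i=(r|_X)h$.
\end{proof}

\begin{Lemma}\label{kernel}
\begin{enumerate}[$(1)$]
\item We have $M\in\rep(Q)$ if and only if $\eta$ is not pure. In this case, the socle of $K$ is non-zero and finite dimensional.
\item In all cases, $\Hom(S_x,K)$ and $\Ext(S_x,K)$ are finite dimensional for every $x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $M\in\rep(Q)$, then $\eta$ is not pure, by (P2). Suppose that $\eta$ is not pure. By (P1) and Lemma \ref{waist}, $i$ extends along some $h:K\to X$ with $X\in\rep^-(Q)$. Then $h$ is injective, so $K$ is a non-zero sub-representation of a finite direct sum of representations $I_x$. The assertions follow.

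(2) By (1), we may assume that $\eta$ is pure. Put $S=S_x$, and choose a linear form $\theta$ on $\Ext(N,K)$ with $\theta(\eta)=1$.

Let $a:S\to K$ be non-zero. The monomorphism $i$ does not extend along the projection $h:K\to K/a(S)$. Hence $h_*\eta=0$ by Lemma \ref{waist}, that is, $\eta=a_*\zeta$ for some $\zeta\in\Ext(N,S)$. Thus the bilinear form $(a,\zeta)\mapsto\theta(a_*\zeta)$ embeds $\Hom(S,K)$ in $D\Ext(N,S)$.

Let $\xi:0\to K\xrightarrow{h}X\to S\to0$ be non-split. If $i$ extended along $h$, then $\xi$ would be a pullback of $\eta$, and would split by purity. So $h$ extends along $i$, and $\eta=g^*\xi$ for some $g:N\to S$. Thus $(\xi,g)\mapsto\theta(g^*\xi)$ embeds $\Ext(S,K)$ in $D\Hom(N,S)$. Finally, $\Hom(N,S)$ and $\Ext(N,S)$ are finite dimensional by \eqref{std}.
\end{proof}

\section{Irreducible pure epimorphisms}

To exploit Lemma \ref{waist} when $\eta$ is pure, we need a very large test object $X$. The construction below is a variant of the tree modules used by \v{S}aroch \cite[Section 3]{Sa}. We replace his counting argument by a pigeonhole choice of a branch, in the manner of Shelah's easy black box.

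\begin{Lemma}\label{tree}
Let $i:K\to M$ be any morphism. Suppose that $i_*\varepsilon\ne0$ for some pure sequence $\varepsilon:0\to K\to E\to Z\to0$ with $Z$ of countable dimension. Then there is a morphism $h:K\to X$ with the following properties.
\begin{enumerate}[$(1)$]
\item $i$ does not extend along $h$.
\item If $h$ extends along a monomorphism $j:K\to M'$ whose cokernel has countable dimension, then $j$ is a section.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $Q$ is countable, $Z$ is countably presented. So it is the direct limit of a sequence of morphisms $u_n:Z_n\to Z_{n+1}$, $n\ge0$, in $\rep^+(Q)$. By purity, $Z_n\to Z$ lifts to some $l_n:Z_n\to E$. Put $c_n=l_n-l_{n+1}u_n:Z_n\to K$. There are no morphisms $d_n:Z_n\to M$ with
\begin{equation}\label{cob}
ic_n=d_n-d_{n+1}u_n\quad\text{for all }n.
\end{equation}
Indeed, the maps $l_n-d_n$ into the middle term of $i_*\varepsilon$ would be compatible with the $u_n$, and would split this sequence.

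Let $\Lambda$ be a set of larger cardinality than every $\Hom(Z_n,M)$, and let $\Pi$ be the set of pairs $(\lambda,\mu)\in\Lambda^2$ with $\lambda\neq\mu$. For $\delta=((\lambda_n,\mu_n))_{n\ge0}\in\Pi^{\N}$, let $\delta|n\in\Pi^n$ be the sequence of its first $n$ terms. Consider
$$F=K\oplus\bigoplus_{n\ge0}\Big(Z_n^{(\Pi^n\times\Lambda)}\oplus Z_n^{(\Pi^{\N})}\Big).$$
Denote its canonical injections by $\iota:K\to F$, by $a_{s,\lambda}:Z_n\to F$ for $(s,\lambda)\in\Pi^n\times\Lambda$, and by $b_{\delta,n}:Z_n\to F$ for $\delta\in\Pi^{\N}$. Set
$$\rho_{\delta,n}=b_{\delta,n}-b_{\delta,n+1}u_n-\iota c_n-a_{\delta|n,\lambda_n}+a_{\delta|n,\mu_n}:\ Z_n\longrightarrow F.$$
For $B\subseteq\Pi^{\N}$, let $G_B$ be the sum of the images of the $\rho_{\delta,n}$ with $\delta\in B$ and $n\geq0$. Put $G=G_{\Pi^{\N}}$ and $X=F/G$, and let $h$ be induced by $\iota$.

(1) Suppose that $r:F\to M$ vanishes on $G$ and that $r\iota=i$. We define $\delta$ inductively. Given $\delta|n$, the choice of $\Lambda$ provides $\lambda_n\neq\mu_n$ with $ra_{\delta|n,\lambda_n}=ra_{\delta|n,\mu_n}$. The morphisms $d_n=rb_{\delta,n}$ then satisfy \eqref{cob}, a contradiction.

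(2) We first show that, for a countable set $B=\{\delta_1,\delta_2,\ldots\}$, there is $r:F\to K$ with $r\iota=1_K$ and $r(G_B)=0$. Choose $n_l$ such that $\delta_l|n_l\neq\delta_m|n_l$ for all $m<l$. Then the finite sequences $\delta_l|n$, with $l\geq 1$ and $n\ge n_l$, are pairwise distinct. For $\delta=\delta_l$ and $n\geq n_l$, put $ra_{\delta|n,\mu_n}=c_n$ and $rb_{\delta,n}=0$. Put $ra_{s,\lambda}=0$ for all other pairs $(s,\lambda)$, and $rb_{\delta,n}=0$ for $\delta\notin B$. Then $r\rho_{\delta_l,n}=0$ for $n\ge n_l$. For $n<n_l$, define $rb_{\delta_l,n}$ by descending induction on $n$ so that $r\rho_{\delta_l,n}=0$. This gives $r$.

Now let $h=tj$. Choose a projective $P$ of countable dimension and $g:P\to M'$ such that $(j,g):K\oplus P\to M'$ is surjective. Its kernel $G'$ embeds in $P$, so has countable dimension. Lift $tg$ to $g':P\to F$. Then $(\iota,g')$ maps $G'$ into $G$, hence into $G_B$ for some countable $B$. With $r$ as above, $r\circ(\iota,g')$ induces a left inverse of $j$.
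\end{proof}

\begin{Prop}\label{saturated}
Let $f:M\to N$ be irreducible in $\Rep(Q)$, where $N\in\rep(Q)$ is indecomposable and $M\notin\rep(Q)$. Then $N$ is saturated.
\end{Prop}

\begin{proof}
The morphism $f$ is an epimorphism, and the sequence $\eta$ of \eqref{eta} is pure by Lemma \ref{kernel}(1). We claim that every pure $\varepsilon\in\Ext(Z,K)$, with $Z$ of countable dimension, is a pullback of $\eta$. Otherwise $i_*\varepsilon\neq0$, and Lemma \ref{tree} gives a morphism $h$ along which $i$ does not extend. Nor does $h$ extend along $i$, since $N$ has countable dimension and $\eta$ does not split. This contradicts Lemma \ref{waist}, and the claim follows.

Consider the pure sequence $\omega:0\to K\to DDK\to W\to0$ of (P3). The map $\varphi_x^{DDK}$ is the double dual of $\varphi_x^K$, whose kernel and cokernel are finite dimensional by Lemma \ref{kernel}(2). So $K\to DDK$ induces isomorphisms on the kernels and on the cokernels of these maps. By the snake lemma, $W$ is saturated.

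By (P2), $\eta=j^*\omega$ for some $j:N\to W$. Enlarge $j(N)$ countably many times, closing it under the arrows and under the inverses of the $\varphi_x^W$. This gives a saturated sub-representation $Z$ of $W$, of countable dimension, containing $j(N)$. By the claim, the restriction of $\omega$ to $Z$ equals $r^*\eta$ for some $r:Z\to N$. Hence $(1_N-rj)^*\eta=0$, so $1_N-rj$ is not invertible. Since $\End(N)$ is local, $rj$ is invertible. Thus $N$ is a direct summand of $Z$.
\end{proof}

\section{Rays and their injective representations}

A \emph{ray} is a right-infinite path
$$p:\quad x_0\xrightarrow{\alpha_0}x_1\xrightarrow{\alpha_1}x_2\longrightarrow\cdots.$$
Its \emph{tails} are obtained by deleting finitely many initial arrows. An arrow \emph{leaves} $p$ if it starts at some $x_n$ and is different from $\alpha_n$. We call $p$ \emph{branching} if infinitely many arrows outside $p$ are incident with vertices of $p$.

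Let $R_p$ be the representation with one basis vector $e_n$ at each $x_n$, where $\alpha_n$ sends $e_n$ to $e_{n+1}$ and all other arrows act as zero. Its non-zero sub-representations are the $R_p^n$ generated by the $e_n$. Let $I_p$ be the injective envelope of $R_p$ in $\Rep(Q)$. Every non-zero sub-representation of $I_p$ contains some $R_p^n$. Hence $I_p$ is uniform, has zero socle and has a local endomorphism algebra. It does not change when $p$ is replaced by a tail.

We call $p$ \emph{bounded} if, for each vertex $x$, the non-decreasing sequence $|Q(x,x_n)|$ is bounded. Since $|Q(x_0,x_n)|\geq|Q(x_0,x_m)|\cdot|Q(x_m,x_n)|$, a bounded ray has a tail for which $|Q(x_m,x_n)|=1$ whenever $m\le n$. A bounded ray with this property is called \emph{normalized}. We put $J_n=I_{x_n}$. The arrow $\alpha_n$ induces a non-split epimorphism $J_{n+1}\to J_n$.

For bounded $p$, the representation $I_p$ is dual to one of the projective objects of $\rep(Q^{\rm op})$ classified by Jiao \cite{Ji}, and its basis of infinite paths goes back to Chen \cite{Ch}. The next two lemmas are close to Jiao's results. We prove them in the form that we need.

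\begin{Lemma}\label{Ip}
Let $p$ be a normalized ray.
\begin{enumerate}[$(1)$]
\item $I_p\cong\varprojlim J_n$ and $\dim I_p(x)=\max_n|Q(x,x_n)|$. In particular, $I_p\in\rep(Q)$, and $I_p$ vanishes at the target of each arrow leaving $p$.
\item Every morphism from $I_p$ to a finite dimensional representation factors through the projection $\pi_n:I_p\to J_n$ for all large $n$.
\item Every proper quotient of $I_p$ is torsion.
\item $\pi_n$ induces a retraction $I_p/R_p^{n+1}\to J_n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $J=\varprojlim J_n$. The functor $\Hom(X,J)\cong D\varinjlim X(x_n)$ is exact in $X$, so $J$ is injective. At each vertex $x$, the surjections $J_{n+1}(x)\to J_n(x)$ are eventually bijective. Thus $J(x)$ has as a basis the rays $q$ which start at $x$ and share a tail with $p$. An arrow acts on $q$ by deleting itself if it is the first arrow of $q$, and as zero otherwise.

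The tails of $p$ span a copy of $R_p$, and $J(x_n)=R_p(x_n)$. If $v\in J(x)$ involves the basis vector $q$, then a long initial part of $q$ sends $v$ to a non-zero element of some $J(x_n)$. So $R_p$ is essential in $J$, and $J\cong I_p$. An arrow leaving $p$ at $x_m$ and ending in the support of $J$ would give a second path from $x_m$ to some $x_n$. This proves (1).

For large $n$, the epimorphism $\pi_n$ is bijective on any given finite set of vertices, which gives (2). Each basis vector generates a finite dimensional representation modulo $R_p^n$, which gives (3). Finally, $\pi_n$ vanishes on $R_p^{n+1}$ but not on $e_n$. The injective representation $I_p/R_p^{n+1}$ contains $R_p^n/R_p^{n+1}\cong S_{x_n}$, and hence an injective envelope of it. The map to $J_n$ is injective on this envelope, hence bijective on it. This proves (4).
\end{proof}

\begin{Lemma}\label{classify}
An indecomposable saturated representation $N\in\rep(Q)$ is isomorphic to $I_p$ for some bounded ray $p$.
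\end{Lemma}

\begin{proof}
We have $\dim N(x)=\sum_{x\to y}\dim N(y)$ for all $x$. Choose $x_0$ with $\dim N(x_0)$ positive and minimal. Then exactly one arrow $\alpha_0:x_0\to x_1$ starting at $x_0$ ends in the support of $N$, and $N(\alpha_0)$ is bijective. Continuing from $x_1$, we obtain a ray $p$ and an embedding $R_p\to N$.

Induction on the maximal length of a path from $x$ to $y$ gives $\dim N(x)\ge|Q(x,y)|\dim N(y)$. So $p$ is bounded, and we may assume it normalized. By Lemmas \ref{Ip}(3) and \ref{ML}(1), $\Ext(I_p/R_p,N)=0$. Thus the embedding extends to a morphism $I_p\to N$. This morphism is injective because $R_p$ is essential, so it splits and is an isomorphism.
\end{proof}

We now give two constructions of irreducible morphisms ending in $I_p$. Let $p$ and $q$ be rays which are equal or \emph{disjoint}, that is, have no common vertex. A \emph{rung} from $p$ to $q$ is an arrow which leaves $p$ and ends at a vertex of $q$. Extensions between modules attached to infinite paths, like those used in the next proof, were studied over Leavitt path algebras in \cite{AMT}.

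\begin{Prop}\label{ladder}
Let $p$ and $q$ be equal or disjoint rays. There is an irreducible morphism $I_q\to I_p$ in $\Rep(Q)$ if and only if there are infinitely many rungs from $p$ to $q$. In this case, $I_q\notin\rep(Q)$ and $\irr(I_q,I_p)$ is infinite dimensional over $k_{I_p}$.
\end{Prop}

\begin{proof}
Suppose that there are infinitely many rungs. Fix $r\ge1$ and divide them into infinite sets $B_1,\ldots,B_r$. Rungs act as zero on $R_q\oplus R_p^{\oplus r}$. Change this action by letting a rung $x_m\to z$ in $B_j$ send the vector $e_m$ of the $j$-th copy of $R_p$ to the basis vector of $R_q(z)$. We obtain an exact sequence
$$0\to R_q\to V\to R_p^{\oplus r}\to0.$$
Suppose that $v\in V(x_m)$ has a non-zero coordinate in the $j$-th copy of $R_p$. Following $p$ and then a rung in $B_j$ sends $v$ to a non-zero element of $R_q$. So $R_q$ is essential in $V$, and we may assume $V\subseteq I_q$. As $r$ is arbitrary, $I_q(x_0)$ is infinite dimensional.

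Extend $V\to R_p^{\oplus r}$ to $f:I_q\to I_p^{\oplus r}$. We claim that the induced map $f_n:I_q/R_q^n\to I_p^{\oplus r}$ is a retraction for every $n$. By local finiteness, there is an $m$ such that all rungs starting at $x_m,x_{m+1},\ldots$ end in the support of $R_q^n$. The $r$ copies of the vectors $e_m,e_{m+1},\ldots$ then span a sub-representation of $V/R_q^n$, which $f_n$ maps isomorphically onto $(R_p^m)^{\oplus r}$. Since $I_q/R_q^n$ is injective, the inverse extends to $s:I_p^{\oplus r}\to I_q/R_q^n$. The endomorphism $f_ns$ of the injective $I_p^{\oplus r}$ is the identity on an essential sub-representation, so is invertible. This proves the claim.

Let $\rho:I_p^{\oplus r}\to I_p$ be any retraction. Then $\rho f$ is a non-injective morphism between indecomposables, so is neither a section nor a retraction. Let $\rho f=vu$ with $u$ not a section. As $I_q$ is injective, $u$ has a non-zero kernel, so vanishes on some $R_q^n$. Then the retraction $\rho f_n$ factors through $v$, and $v$ is a retraction. Hence $\rho f$ is irreducible for every $\rho$. This means that the $r$ components of $f$ are linearly independent in $\irr(I_q,I_p)$ over $k_{I_p}$.

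Suppose now that there are finitely many rungs. Passing to tails, we may assume that there is none. An irreducible morphism $I_q\to I_p$ would vanish on some $R_q^n$ and induce a retraction $I_q/R_q^n\to I_p$, with right inverse $s$, say. The pre-image $V\subseteq I_q$ of $s(R_p)$ is an extension of $R_p$ by $R_q^n$. No arrow leaving $p$ ends in the support of $V$, so a pre-image of $e_0$ generates a complement of $R_q^n$ in $V$. This is impossible, since $I_q$ is uniform.
\end{proof}

The second construction is a limit of Auslander-Reiten formulas. One may think of $T$ below as the inverse limit of the translates of the $J_n$.

\begin{Prop}\label{translate}
Let $p$ be a bounded ray such that no left-infinite path ends at a vertex of $p$. Then there is an irreducible morphism $T\to I_p$ in $\Rep(Q)$ with $\End(T)=k$.
\end{Prop}

\begin{proof}
Assume that $p$ is normalized and put $N=I_p$. By K\"onig's lemma, each $J_n$ is finite dimensional. For $X\in\Rep(Q)$, set
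$$\Phi^0(X)=\varinjlim\Hom(J_n,X),\qquad\Phi^1(X)=\varinjlim\Ext(J_n,X).$$
For $Y=J_n$, the products in \eqref{std} are finite. In the direct limit, $\Phi^0(X)$ and $\Phi^1(X)$ are therefore the kernel and the cokernel of a natural map
$$\textstyle\bigoplus_x\Hom_k(N(x),X(x))\longrightarrow\bigoplus_{\alpha:x\to y}\Hom_k(N(x),X(y)).$$
Consider the injective representations $E^0=\prod_{\alpha:x\to y}N(x)\otimes_kI_y$ and $E^1=\prod_xN(x)\otimes_kI_x$. Dualizing, we get a natural exact sequence
$$0\to D\Phi^1(X)\to\Hom(X,E^0)\to\Hom(X,E^1)\to D\Phi^0(X)\to0.$$
By Yoneda's lemma, its middle map comes from a morphism $d:E^0\to E^1$. Each $J_n$ is indecomposable and not projective, so heredity gives $\Phi^0(P_z)=0$ for all vertices $z$. Hence $d$ is surjective, and $T={\rm Ker}\,d$ satisfies
\begin{equation}\label{AR}
\Hom(X,T)\cong D\Phi^1(X),\qquad\Ext(X,T)\cong D\Phi^0(X),
\end{equation}
naturally in $X$.

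For $n\geq m$, the space $\Hom(J_n,J_m)\cong DJ_n(x_m)$ is spanned by the canonical epimorphism. So each $\Phi^0(J_m)$ is one dimensional, and $\Phi^0(J_m)\to\Phi^0(J_0)$ is bijective. By \eqref{AR}, $\Ext(J_m,T)$ is spanned by a non-split sequence
$$\varepsilon_m:\quad0\to T\to T_m\to J_m\to0,$$
which we may take to be the pullback of $\varepsilon_0$. Let $t_m:T_m\to T_0$ be the induced map, which is the identity on $T$. It follows that $\Phi^1(T)$ is one dimensional, so $\End(T)=k$ by \eqref{AR}.

As $N$ is injective with zero socle, $\Phi^0(N)=\Phi^1(N)=0$. Thus $\Ext(N,T)=\Hom(N,T)=0$, and $\pi_m$ has a unique lift $s_m:N\to T_m$. By uniqueness, $t_ms_m=s_0$. Suppose that $s_0$ is not injective. Then it vanishes on some $R_p^{n+1}$, and Lemma \ref{Ip}(4) shows that $J_n\to J_0$ lifts to $T_0$. This contradicts $\varepsilon_n\neq0$. So $s_0$ is injective and has a left inverse $\rho:T_0\to N$. Let $f:T\to N$ be the restriction of $\rho$.

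The indecomposables $T$ and $N$ are not isomorphic, since $T$ is not injective. So $f$ is neither a section nor a retraction. Let $f=vu$, where $u:T\to Z$ is not a section. Since $\End(T)=k$, we have $\Hom(u,T)=0$, and so $\Phi^1(u)=0$ by \eqref{AR}. Hence $u_*\varepsilon_m=0$ for some $m$, that is, $u$ extends to $u':T_m\to Z$. The morphisms $vu'$ and $\rho t_m$ agree on $T$, so they are equal because $\Hom(J_m,N)=0$. Therefore $vu's_m=\rho s_0=1_N$, and $v$ is a retraction.
\end{proof}

The next proposition shows that a bounded ray admits no irreducible morphism ending in $I_p$ unless one of the two constructions applies.

\begin{Prop}\label{converse}
Let $p$ be a bounded ray and let $f:M\to I_p$ be irreducible in $\Rep(Q)$.
\begin{enumerate}[$(1)$]
\item If $M$ is saturated, then $M\notin\rep(Q)$, and there are infinitely many rungs from $p$ to some ray disjoint from $p$.
\item If $M$ is not saturated, then no left-infinite path ends at a vertex of $p$. Moreover, $M\notin\rep(Q)$ if and only if $p$ is branching.
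\end{enumerate}
\end{Prop}

\begin{proof}
We may assume that $p$ is normalized. Put $N=I_p$ and $K={\rm Ker}f$.

(1) The cokernel of $f$ is saturated, and it is torsion by Lemma \ref{Ip}(3). So it is zero, and $K$ is non-zero and saturated. By Lemma \ref{kernel}(1), $M\notin\rep(Q)$.

Let $U$ be a non-zero sub-representation of $K$. We claim that infinitely many arrows leaving $p$ end in the support of $U$. Otherwise, choose $m$ such that none of them starts at $x_m,x_{m+1},\ldots$. As $f$ is irreducible, $M/U\to N$ has a right inverse $s$. The pre-image $V\subseteq M$ of $s(R_p^m)$ is an extension of $R_p^m$ by $U$. By Lemma \ref{Ip}(1) and the choice of $m$, no arrow leaving $p$ at $x_m,x_{m+1},\ldots$ ends in the support of $V$. So a pre-image of $e_m$ in $V$ defines a lift $R_p^m\to M$ of the inclusion $R_p^m\to N$. By Lemmas \ref{Ip}(3) and \ref{ML}(1), this lift extends to $t:N\to M$. Then $ft$ is the identity on $R_p^m$, hence is invertible. This contradiction proves the claim.

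Apply the claim to the sub-representation generated by a non-zero vector of $K(w)$. We find a non-trivial path from $w$ to a vertex which lies in the support of $K$ and is the target of an arrow leaving $p$. Iterating, we get such targets $w_1,w_2,\ldots$ lying in this order on a ray $q$ starting at $w_1$. By Lemma \ref{Ip}(1), there is no path from $w_1$ to a vertex of $p$. So $q$ is disjoint from $p$.

(2) We first show that $\Ext(S_x,M)\ne0$ for some $x$. If not, then $M$ contains some $S_x$, as it is not saturated. By Lemma \ref{ML}(1), it then contains $I_x$, so $M=I_x\oplus M'$. Since $\Hom(I_x,N)=0$, the morphism $f$ factors through the projection onto $M'$. Hence $f|_{M'}$ is a retraction, and so is $f$, a contradiction.

Let $0\to M\to Z\xrightarrow{g}Y\to0$ be any non-split sequence. As $N$ is injective, $f$ extends to $f':Z\to N$. By irreducibility, $f'$ has a right inverse $s$, and $gs\ne0$ because $f$ is not a retraction. Thus, for every $Y$,
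\begin{equation}\label{perp}
\Hom(N,Y)=0\quad\Longrightarrow\quad\Ext(Y,M)=0.
\end{equation}
This applies to any proper sub-representation $Y$ of any $I_z$, because the image of a morphism $N\to Y$ is injective and $I_z$ is indecomposable.

Now take a non-split sequence as above with $Y=S_x$. For large $n$, Lemma \ref{Ip}(2) gives $gs=c\pi_n$ with $c:J_n\to S_x$. Suppose that $c=gt$ for some $t:J_n\to Z$. Then $s-t\pi_n$ takes values in $M$. It is a right inverse of $f$, since $f't\in\Hom(J_n,N)=0$. This is impossible, and therefore
\begin{equation}\label{nonzero}
\Ext(J_n,M)\neq0\quad\text{for all large }n.
\end{equation}

For finite dimensional $Y$, the space $\Hom(Y,M)=\Hom(Y,K)$ is finite dimensional. This is trivial if $f$ is a monomorphism, and follows from Lemma \ref{kernel}(2) otherwise. If $J_n$ is infinite dimensional, its finite dimensional sub-representations are proper, so \eqref{perp} and Lemma \ref{ML}(2) give $\Ext(J_n,M)=0$. By \eqref{nonzero}, $J_n$ is thus finite dimensional for all large $n$. Hence no left-infinite path ends at a vertex of $p$.

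Suppose that $p$ is not branching. For large $n$, we have $R_p^n=P_{x_n}$, and $N/R_p^n$ is supported on the finitely many predecessors of $x_n$. So $N$ is finitely presented, and $f$ is not a pure epimorphism. By Lemma \ref{kernel}(1), $M\in\rep(Q)$.

Suppose that $p$ is branching. For infinitely many $n$, there is an arrow $\gamma:x_n\to z$ which leaves $p$ or is not the only arrow ending at $z$. Let $Y\subseteq I_z$ be the pre-image of the summand $J_n$ of $I_z/S_z$ corresponding to $\gamma$. In the first case $\Hom(N,I_z)\cong DN(z)=0$, and in the second case $Y\neq I_z$. So $\Ext(Y,M)=0$ by \eqref{perp}. The sequence $0\to S_z\to Y\to J_n\to0$ now gives a surjection $\Hom(S_z,M)\to\Ext(J_n,M)$. By \eqref{nonzero} and local finiteness, $\Hom(S_z,K)=\Hom(S_z,M)$ is non-zero for infinitely many $z$. Thus $f$ is an epimorphism whose kernel has an infinite dimensional socle. By Lemma \ref{kernel}(1), $M\notin\rep(Q)$.
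\end{proof}

\section{The Auslander-Reiten quiver of $\Rep(Q)$}

In the terminology of Section 4, a ray $p$ is \emph{exceptional} if it is bounded and satisfies at least one of the following conditions.
\begin{enumerate}[(a)]
\item There are infinitely many rungs from $p$ to some ray disjoint from $p$.
\item $p$ is branching, and no left-infinite path ends at a vertex of $p$.
\end{enumerate}
Note that an exceptional ray is always branching. We can now prove our main result.

\begin{Theo}\label{main}
Let $Q$ be a connected strongly locally finite quiver and let $k$ be any field.
\begin{enumerate}[$(1)$]
\item $\Ga_{\rep(Q)}$ is a full successor-closed subquiver of $\Ga_{\Rep(Q)}$, with the same valuations and the same translation.
\item A vertex $N$ of $\Ga_{\rep(Q)}$ is the target of an arrow starting outside $\Ga_{\rep(Q)}$ if and only if $N\cong I_p$ for an exceptional ray $p$. Such a vertex is isolated in $\Ga_{\rep(Q)}$.
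\item A connected component of $\Ga_{\rep(Q)}$ is a connected component of $\Ga_{\Rep(Q)}$ if and only if it is not of the form $\{I_p\}$ with $p$ exceptional.
\end{enumerate}
\end{Theo}

\begin{proof}
By Proposition \ref{succ}, the two categories have the same irreducible morphisms starting in an object of $\rep(Q)$. In particular, they give the same bimodule $\irr(M,N)$ for vertices $M,N$ of $\Ga_{\rep(Q)}$. With Corollary \ref{ass}, this proves (1).

Let $M\to N$ be irreducible, with $N\in\rep(Q)$ indecomposable and $M\notin\rep(Q)$. By Proposition \ref{saturated} and Lemma \ref{classify}, $N\cong I_p$ for a bounded ray $p$. By Proposition \ref{converse}, $p$ is exceptional.

Conversely, let $p$ be exceptional. There is an arrow of $\Ga_{\Rep(Q)}$ ending in $I_p$, by Proposition \ref{ladder} in case (a) and Proposition \ref{translate} in case (b). Since $p$ is branching, Proposition \ref{converse} shows that no such arrow starts in $\rep(Q)$. An irreducible morphism starting in the injective $I_p$ would be an epimorphism in $\rep(Q)$. By Lemma \ref{kernel}(1), its kernel would have a non-zero socle, which is impossible. This proves (2), and (3) follows from (1) and (2).
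\end{proof}

In particular, the main theorem of \cite{P1} extends to all representations without exception.

\begin{Cor}\label{rrep}
Every connected component of $\Ga_{\rrep(Q)}$ is a connected component of $\Ga_{\Rep(Q)}$.
\end{Cor}

\begin{proof}
Such a component is a component of $\Ga_{\rep(Q)}$ by \cite[Theorem 6.6]{P1}. So it suffices to show that $I_p\notin\rrep(Q)$ when $p$ is exceptional. Suppose that $0\to L\to I_p\to L'\to0$ is exact, with $L\in\rep^+(Q)$ and $L'\in\rep^-(Q)$.

Assume (a). As $I_p$ has zero socle, $L$ is non-zero and contains some $R_p^m$. This is the image of a morphism $P_{x_m}\to L$, so is finitely presented. But the kernel of $P_{x_m}\to R_p^m$ is the direct sum of the $P_z$ indexed by the arrows $x_n\to z$ leaving $p$ with $n\geq m$. There are infinitely many such arrows, a contradiction.

Assume (b). Every vertex in the support of $I_p$ has finitely many predecessors, so the injective envelope of $L'$ is finite dimensional. Hence $I_p$ is finitely presented. By Lemma \ref{kernel}(1), every irreducible morphism ending in $I_p$ starts in $\rep(Q)$. This contradicts Theorem \ref{main}(2).
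\end{proof}

\begin{Remark}
(1) Propositions \ref{succ}, \ref{saturated} and \ref{converse} assume nothing about the endomorphisms of a term outside $\rep(Q)$. So the statements on components remain true if all indecomposable representations are admitted as vertices of $\Ga_{\Rep(Q)}$, with arrows given by irreducible morphisms.

\smallskip

\noindent(2) If $Q$ has no right-infinite path, or only finitely many vertices of degree at least three, then no ray is branching. In these cases, every component of $\Ga_{\rep(Q)}$ is a component of $\Ga_{\Rep(Q)}$.
\end{Remark}

\begin{Exam}
Let $Q$ be the quiver
$$\begin{array}{ccccccc}
y_0&&y_1&&y_2&&\\
\downarrow&&\downarrow&&\downarrow&&\\
x_0&\to&x_1&\to&x_2&\to&\cdots
\end{array}$$
and let $p$ be its bottom row. Then $I_p$ has $k$ at every vertex and identity maps on all arrows. The ray $p$ is bounded and satisfies (b) but not (a). So $\{I_p\}$ is a component of $\Ga_{\rep(Q)}$ which is not a component of $\Ga_{\Rep(Q)}$, and it is the only one.

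Now continue the picture to the left, so that the indices run through $\Z$. No ray is exceptional any more, and every component of $\Ga_{\rep(Q)}$ is a component of $\Ga_{\Rep(Q)}$. Finally, add arrows $y_n\to y_{n+1}$ for all $n\in\Z$. The ray $y_0\to y_1\to\cdots$ is then exceptional, and satisfies (a) but not (b).
\end{Exam}

Conjecture 6.8 of \cite{P1}, proved in \cite{P2} for algebraically closed $k$, says that the components of $\Ga_{\rep(Q)}$ outside $\rrep(Q)$ are \emph{linear}, that is, are subquivers of $\cdots\to\circ\to\circ\to\cdots$ with trivial valuations. Nothing of this kind holds for $\Rep(Q)$. In the next statement, loops and oriented cycles are allowed.

\begin{Theo}\label{universal}
There is a connected strongly locally finite quiver $Q$ such that, over any field, $\Ga_{\Rep(Q)}$ has a connected component $\Ga$ with the following properties.
\begin{enumerate}[$(1)$]
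\item $\Ga$ contains no object of $\rrep(Q)$.
\item Every countable quiver without multiple arrows is isomorphic to a full subquiver of $\Ga$ in which $\irr(M,N)$ is infinite dimensional over $k_N$ for each arrow $M\to N$.
\end{enumerate}
\end{Theo}

\begin{proof}
We use Rado's construction of a universal graph. Start with one vertex. At each step, add to the finite quiver already built one new vertex for each possible choice of a set of predecessors, a set of successors, and a loop or no loop. The union $\Delta$ is countable and connected. Any countable quiver without multiple arrows embeds in it as a full subquiver, one vertex at a time. Identify the vertex set of $\Delta$ with $\N$.

Let $Q$ have the vertices $(v,n)\in\N^2$ with $n\geq v$, and the following arrows.
\begin{enumerate}[(i)]
\item For each $v$, the arrows of a ray $p_v:(v,v)\to(v,v+1)\to\cdots$.
\item For each $v$, an arrow $(v,v)\to(v+1,v+1)$.
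\item For each arrow $u\to v$ of $\Delta$ and each $n\geq\max(u,v)$, a further arrow $(v,n)\to(u,n+1)$.
\end{enumerate}
Each arrow raises the second coordinate by one, and only finitely many arrows start at vertices with a given second coordinate. So $Q$ is strongly locally finite. It is connected by (i) and (ii).

The rays $p_v$ are pairwise disjoint. Since every non-zero sub-representation of $I_{p_v}$ contains some $R_{p_v}^n$, the $I_{p_v}$ are pairwise non-isomorphic. There are infinitely many rungs from $p_v$ to $p_u$ exactly when $u\to v$ is an arrow of $\Delta$. By Proposition \ref{ladder}, the map $v\mapsto I_{p_v}$ identifies $\Delta$ with a full subquiver of $\Ga_{\Rep(Q)}$ whose arrows are as in (2). The component $\Ga$ containing it has vertices outside $\rep(Q)$, by the same proposition. So (1) follows from Corollary \ref{rrep}.
\end{proof}

We have not described, for a given $Q$, the components of $\Ga_{\Rep(Q)}$ which are not contained in $\Ga_{\rep(Q)}$. We expect non-linear ones to be the rule, and leave the following open.

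\begin{Conj}
If $Q$ is not of finite or infinite Dynkin type, then $\Ga_{\Rep(Q)}$ has a connected component which contains no object of $\rrep(Q)$ and is not linear.
\end{Conj}

\end{document}
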